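# A Torelli theorem for closed continuations of Riemann surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The closed Riemann surfaces of genus $g$ into which an open Riemann surface $R$ of the same genus embeds conformally form a compact subset $\mathfrak M(R)$ of the Teichmüller space. For $g=1$ this set is a disk and records only three real parameters. We prove that for every $g\geqq2$ it determines $R$ up to conformal equivalence and removable sets. No restriction is placed on the ideal boundary. It follows that $R$ is determined by the extremal lengths attached to the simple loops of the closed surface of genus $g$.

## 1. Introduction

Bochner [3] proved in 1928 that an open Riemann surface $R$ of finite genus $g$ always occurs as a subdomain of a closed Riemann surface of genus $g$. When $g>0$, such a closed continuation is rarely unique. Heins [8] began to study the totality of them in 1953, for $g=1$. Oikawa [14] showed that in the Teichmüller space they form a compact connected set $\mathfrak M(R)$, and later [15] that this set is a point exactly when $R\in O_{AD}$. Shiba [20] found that for $g=1$ it is a hyperbolic disk. For higher genera and topologically finite $R$, Masumoto and Shiba [13] proved that it is a point or a closed Lipschitz domain homeomorphic to a ball, and they described it by inequalities between extremal lengths. Closely related work on conformal embeddings is due to Fortier Bourque [5] and Kahn–Pilgrim–Thurston [9].

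These results derive properties of $\mathfrak M(R)$ from $R$. The present paper treats the converse problem: how much of $R$ can be recovered from $\mathfrak M(R)$? In genus one very little can, because a disk has three real parameters while a torus with $n$ holes has $3n$. We show that in every higher genus the whole surface can be recovered, even if it has uncountably many ends.

To state this precisely, fix a closed oriented surface $\Sigma$ of genus $g$. Let $R$ be a Riemann surface of genus $g$, open or closed. Its Kerékjártó–Stoïlow compactification $\hat R$ is a closed topological surface of genus $g$, and the set of ends $E(R)=\hat R\setminus R$ is compact and totally disconnected [17]. A *marking* of $R$ is a homotopy class of sense-preserving homeomorphisms $\Sigma\to\hat R$.

A *$K$-continuation* of $R$ is a pair $(X,f)$, where $X$ is a closed Riemann surface of genus $g$ and $f:R\to X$ is a $K$-quasiconformal embedding. The marking of $R$ induces one of $X$. The points of the Teichmüller space $\mathfrak T_g$ so obtained form the set $\mathfrak M_K(R)$, and $\mathfrak M(R)=\mathfrak M_1(R)$. A handle mark in the sense of [13] induces a marking in our sense and gives the same sets.

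Some subsets of $R$ are invisible to all continuations. We call a closed totally disconnected set $Z\subset R$ *negligible* if, for every coordinate disk $D$, each holomorphic function on $D\setminus Z$ with finite Dirichlet integral extends holomorphically to $D$. These are the sets locally of the class $N_D$ of Ahlfors and Beurling [1]. Marked surfaces $R_0$ and $R_1$ are *equivalent* if there are negligible sets $Z_j\subset R_j$ and a conformal homeomorphism $R_0\setminus Z_0\to R_1\setminus Z_1$ respecting the markings.

**Theorem 1.1.** *Let $R_0$ and $R_1$ be marked Riemann surfaces of genus $g$. If $g\geqq3$, then $\mathfrak M(R_0)=\mathfrak M(R_1)$ if and only if $R_0$ and $R_1$ are equivalent. The same holds for $g=2$, provided that the marking of $R_1$ may be composed with the hyperelliptic involution of $\Sigma$.*

The proviso is necessary, since that involution acts trivially on $\mathfrak T_2$. The theorem is the case $K_0=K_1=1$ of the following one, which is proved in the final section.

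**Theorem 1.2.** *Let $g\geqq2$ and $K_0,K_1\geqq1$. Then $\mathfrak M_{K_0}(R_0)=\mathfrak M_{K_1}(R_1)$ if and only if $K_0=K_1$ and the surfaces are equivalent, with the same proviso for $g=2$.*

**Corollary 1.3.** *Let $g\geqq2$.*

(i) *If $R_0$ and $R_1$ are interiors of compact bordered surfaces and $\mathfrak M(R_0)=\mathfrak M(R_1)$, then they are conformally equivalent.*

(ii) *If $R$ is such a surface and $g\geqq3$, then the stabilizer of $\mathfrak M(R)$ in the mapping class group is isomorphic to $\operatorname{Aut}(R)$.*

(iii) *The set $\mathfrak M_K(R)$ is a ball for the Teichmüller distance only if $R$ is equivalent to a closed surface.*

It was shown in [13] that $\mathfrak M(R)$ fails to be a ball for some $R$ of higher genus. By (iii), Shiba's disk theorem fails for every $R$ of higher genus for which $\mathfrak M(R)$ is not a point.

For a nontrivial simple loop $\gamma$ on $\Sigma$, let $\operatorname{Ext}_\gamma(R)$ be the extremal length of the family of loops in $R$ freely homotopic to $\gamma$ in $\hat R$. These numbers are indexed by the loops of the closed surface alone. Nevertheless they determine the number, the positions and the shapes of the holes.

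**Theorem 1.4.** *Let $R_0$ and $R_1$ be marked open Riemann surfaces of genus $g\geqq2$. If $\operatorname{Ext}_\gamma(R_0)=\operatorname{Ext}_\gamma(R_1)$ for all $\gamma$, then $R_0$ and $R_1$ are equivalent, with the same proviso for $g=2$.*

Our main tool is an analogue of the Abel–Jacobi mapping. Each class $c\in H^1(\Sigma,\mathbb R)$ determines a canonical holomorphic differential $\omega_c$ on $R$ (see §3). Integrating the imaginary parts gives the *Abel mapping* $\Psi$ into the torus $\mathbb J=H_1(\Sigma,\mathbb R)/H_1(\Sigma,\mathbb Z)$.

**Theorem 1.5.** *For $g\geqq2$, the Abel mapping extends to a topological embedding of $\hat R$ into $\mathbb J$, and it is a real-analytic immersion on $R$.*

The surface $\Psi(\hat R)$ is recovered from $\mathfrak M(R)$ by a duality. At a point of $\mathfrak M(R)$ where the Hodge norm of $c$ is largest, the vertical distance between two zeros $p,p'$ of $\omega_c$ can be read off from the closed surface. The derivative of that distance with respect to $c$ is $\Psi(p)-\Psi(p')$. We then separate the two terms of this difference by the converse of Abel's theorem. The main difficulty is that a zero may lie inside one surface and at an end of the other.

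The canonical differentials, and an Abel theorem for them, go back to Kusunoki [10]. The continuations adapted to them are the hydrodynamic continuations of Shiba [19] and Shiba–Shibata [21]. Rodin [18] applied the classical Torelli theorem in the case where $\mathfrak M(R)$ is a point. The use of the converse of Abel's theorem is modeled on the Lie–Wirtinger approach to Torelli's theorem (see Little [12]). Continuing an identification between two embedded images analytically is a device from inverse boundary problems [11].

## 2. Preliminaries

From now on $g\geqq2$, and all surfaces are marked. Put $\pi=\pi_1(\Sigma)$, $H=H^1(\Sigma,\mathbb R)$ and $H^*=H_1(\Sigma,\mathbb R)$, and fix a norm $|\cdot|$ on $H$. We write $\tilde R$ for the universal covering of $\hat R$, on which $\pi$ acts. For $c\in H$, a function $F$ on $\tilde R$ is *$c$-equivariant* if $F\circ\gamma=F+c(\gamma)$ for all $\gamma\in\pi$.

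Let $(X,f)$ be a $K$-continuation of $R$. The inverse of $f$ extends to a continuous surjection $\kappa_f:X\to\hat R$, which sends each component of $X\setminus f(R)$ to an end. Its fibers are decreasing intersections of closed disks. It is a homotopy equivalence, and the marking of $X$ is the one it respects. Its equivariant lift $\tilde X\to\tilde R$, again written $\kappa_f$, is a proper surjection with connected fibers. The set $\mathfrak M_K(R)$ is compact, and it is the closed $(\log K)/2$-neighborhood of $\mathfrak M(R)$ [13, Proposition 9.1 and Corollary 9.2].

Fix an exhaustion $S_1\subset S_2\subset\cdots$ of $R$ by compact subsurfaces with analytic border such that every component of $\hat R\setminus S_n$ is an open disk. If $R$ is closed, take $S_n=R$. The next statement follows from [13, Proposition 7.5] by a diagonal argument.

**Proposition 2.1.** *Let $(X_n,f_n)$ be conformal continuations of $R$, or of the interiors $S_n^\circ$. Along a subsequence, $X_n$ converges to some $X\in\mathfrak T_g$. If $X_n$ is identified with $X$ by the Teichmüller mapping, then $f_n$ converges locally uniformly to a mapping $f$ such that $(X,f)$ is a conformal continuation of $R$. In particular, $\mathfrak M(R)=\bigcap_n\mathfrak M(S_n^\circ)$.*

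Negligible sets have zero area, and conformal embeddings into a closed surface of genus $g$ extend across them [1]. We will recognize such sets by the following criterion.

**Lemma 2.2.** *Let $Z\subset R$ be closed. Suppose that every point of $Z$ outside a discrete set has a neighborhood $N$ with smooth real coordinates $x_1,x_2$ of the following kind: each $x_i$ is the limit in $W^{1,2}(N)$ of locally Lipschitz functions $x_{i,n}$ that are locally constant near $Z$. Then $Z$ is negligible.*

*Proof.* We have $dx_i=0$ almost everywhere on $Z\cap N$, so $Z$ has zero area. On a continuum in $Z\cap N$ each $x_{i,n}$ is constant, and a subsequence converges to $x_i$ off a set of capacity zero. Hence both coordinates are constant on the continuum. Thus $Z$ is totally disconnected.

Let $F$ be holomorphic on $D\setminus Z$ with finite Dirichlet integral, and let $\psi\in C_c^\infty(N\cap D)$. Write $\psi=\Phi(x_1,x_2)$ with $\Phi\in C_c^\infty(\mathbb R^2)$. Since $Z$ is totally disconnected, some $\zeta\in C_c^\infty(N\cap D)$ equals $1$ on the support of $\psi$ and is locally constant near $Z$.

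The functions $\psi_n=\zeta\,\Phi(x_{1,n},x_{2,n})$ tend to $\psi$ in $W^{1,2}$, and $d\psi_n$ has compact support in $D\setminus Z$. Stokes' theorem gives $\int dF\wedge d\psi_n=0$, whence $\int dF\wedge d\psi=0$. By Weyl's lemma $F'$ extends holomorphically off the discrete set. Being square-integrable, it extends to $D$. Since $D\setminus Z$ is connected, $F$ extends too. ∎

## 3. Canonical differentials and extremal continuations

For $c\in H$, consider the closed square-integrable real $1$-forms on $R$ that vanish outside $S_n$ and have the periods of $c$. Let $\eta_{c,n}$ be the one of least norm. It is harmonic in $S_n$ and vanishes along the border, and $*\eta_{c,n}$ has zero period along each border curve.

The competing classes are affine spaces that increase with $n$. Hence $\eta_{c,n}$ converges in $L^2$ to the element $\eta_c$ of least norm in the closure of their union. This form is harmonic on $R$ and depends linearly on $c$. We call
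$$\omega_c=-{*\eta_c}+i\eta_c$$
the *canonical differential* of $c$. Up to a factor $i$, these are Kusunoki's canonical semiexact differentials.

Let $v_{c,n}$ be the primitive of $\eta_{c,n}$ on $\tilde R$ that vanishes at a fixed base point over $S_1$. It is constant over each component of $\hat R\setminus S_n$.

**Lemma 3.1.** *The functions $v_{c,n}$ converge locally uniformly on $\tilde R$ to a continuous $c$-equivariant function $v_c$. For every $K$-continuation $(X,f)$, the function $v_c\circ\kappa_f$ belongs to $W^{1,2}_{\rm loc}(\tilde X)$, and its Dirichlet integral over $X$ is at most $K\|\eta_c\|^2$. Its oscillation on a hyperbolic disk of radius $r<1/2$ is at most $C|c|(\log 1/r)^{-1/2}$, where $C$ depends only on $R$ and $K$.*

*Proof.* Let $c\neq0$. The function $u_n=v_{c,n}\circ\kappa_f$ has Dirichlet integral at most $K\|\eta_{c,n}\|^2$ over $X$.

The harmonic function $v_{c,n}$ has no local extremum over $S_n^\circ$. Nor can it have a local maximum, or a local minimum, along a whole border curve. Otherwise its normal derivative would have one sign and zero integral there, forcing $\eta_{c,n}=0$. Therefore $u_n$ obeys the maximum and minimum principles.

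The Courant–Lebesgue lemma now gives the oscillation bound for $u_n$, uniformly in $n$. The constant is independent of $X$ because $\mathfrak M_K(R)$ is compact.

The $u_n$ converge over $f(R)$, whose closure meets every fiber of $\kappa_f$. They are equicontinuous and constant on fibers, so they converge locally uniformly on $\tilde X$. The limit is constant on fibers and inherits the bounds. ∎

For a closed surface $X$ we write $\eta_c^X$, $\omega_c^X$ and $v_c^X$ for these objects. Then $\eta_c^X$ is the harmonic representative of $c$, and its norm is the *Hodge norm* $\|c\|_X$. All of these depend continuously on $X\in\mathfrak T_g$.

**Lemma 3.2** ([19], [21]). *Let $\omega\neq0$ be a meromorphic differential on a compact bordered surface $S$. Suppose that along each border curve it is holomorphic and real and has period zero. Then each border curve can be welded to a finite tree in such a way that $S$ becomes a closed Riemann surface of the same genus, and $\omega$ extends holomorphically across the trees.*

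We recall the construction. On a border curve $u=\int\omega$ is a single-valued real function. Identify two points if $u$ takes the same value at both and this value is its minimum on one of the two arcs between them. Arcs on which $u$ increases are thereby glued to arcs on which it decreases. Consequently $\int\omega$ is a local branched covering near the resulting tree, and it supplies the conformal structure.

**Proposition 3.3.** *For $c\neq0$,*
$$\max_{X\in\mathfrak M_K(R)}\|c\|_X^2=K\|\eta_c\|^2 .$$
*If $X$ attains the maximum and $(X,f)$ is any $K$-continuation, then $v_c\circ\kappa_f-v_c^X$ is constant.*

*Proof.* Dirichlet's principle and Lemma 3.1 give $\|c\|_X^2\leqq K\|\eta_c\|^2$. They also show that equality forces $v_c\circ\kappa_f$ to be harmonic.

To see that equality occurs, apply Lemma 3.2 to $-{*\eta_{c,n}}+i\eta_{c,n}$. This gives continuations $X_n$ of $S_n^\circ$ with $\|c\|_{X_n}=\|\eta_{c,n}\|$. By Proposition 2.1, some $X\in\mathfrak M(R)$ satisfies $\|c\|_X=\|\eta_c\|$. Give $X$ the conformal structure in which $K\operatorname{Re}\omega_c^X+i\operatorname{Im}\omega_c^X$ is holomorphic. The new surface lies in $\mathfrak M_K(R)$, and the squared Hodge norm of $c$ has been multiplied by $K$. ∎

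**Corollary 3.4.** (i) *For $(X,f)$ as in the second part of Proposition 3.3, a point $x\in R$ is a zero of $\omega_c$ if and only if $f(x)$ is a zero of $\omega_c^X$. Thus $\omega_c$ has at most $2g-2$ zeros.*

(ii) *If $Z$ is negligible, then $R\setminus Z$ and $R$ have the same sets $\mathfrak M_K$ and the same canonical differentials.*

*Proof.* A critical point of a harmonic function is recognized topologically from the level set through it. This proves (i).

In (ii), the sets $\mathfrak M$ agree because embeddings extend across $Z$, and hence their neighborhoods $\mathfrak M_K$ agree. By Proposition 3.3 the two forms $\eta_c$ have the same norm. The closed class in which $\eta_c$ minimizes for $R\setminus Z$ is contained in the one for $R$. Since the minimizer is unique, the forms coincide. ∎

## 4. Abel mappings of open Riemann surfaces

For $y\in\tilde R$, the functional $c\mapsto v_c(y)$ is an element of $H^*$. Passing to quotients gives the continuous *Abel mapping* $\Psi:\hat R\to\mathbb J$. It induces the identity on first homology. For a closed surface $X$ it is the classical Abel–Jacobi embedding, which we denote by $\Psi_X$.

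*Proof of Theorem 1.5.* We claim that for distinct $x,y\in R$ there is a conformal continuation $(X,f)$ with
$$\Psi(x)-\Psi(y)=\Psi_X(f(x))-\Psi_X(f(y)).\tag{4.1}$$

For large $n$, let $G$ be harmonic on $S_n$ except for opposite logarithmic poles at $x$ and $y$. We require that $G$ be constant on each border curve and that $*dG$ have zero period along it. Such a function is classical (see [2, Chapter III]). Lemma 3.2, applied to $-{*dG}+i\,dG$, gives a continuation $(X_n,f_n)$ of $S_n^\circ$ on which $G$ is harmonic apart from its two poles.

Since $v_{c,n}$ is constant along border curves, it passes to the welded surface. The difference $h=v_{c,n}-v_c^{X_n}$ is a single-valued continuous Sobolev function on $X_n$. The form $dG$ is orthogonal to the harmonic form $\eta_c^{X_n}$. By Green's formula it is also orthogonal to $\eta_{c,n}$, because $G$ is constant on each border curve and $*\eta_{c,n}$ has zero period there. Hence $dG$ is orthogonal to $dh$, which means that $h(f_n(x))=h(f_n(y))$. This holds for all $c$. Letting $n\to\infty$ and using Proposition 2.1, we obtain (4.1).

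Now let $x,y\in\hat R$ be distinct, and choose $x_k\to x$ and $y_k\to y$ in $R$. Let $(X_k,f_k)$ satisfy (4.1) for $x_k,y_k$. Along a subsequence, these continuations converge to some $(X,f)$, and $f_k(x_k)$ and $f_k(y_k)$ converge to points $x',y'\in X$. A fixed annulus in $R$ separates $x$ from $y$, and its images converge to an annulus in $X$. Thus $x'\neq y'$, and
$$\Psi(x)-\Psi(y)=\Psi_X(x')-\Psi_X(y')\neq0 .$$

Finally, let $x_k=x\in R$, and let $y_k$ approach $x$ in the direction of a tangent vector $\xi\neq0$. The harmonic mappings $\Psi_{X_k}\circ f_k$ converge in $C^1$ near $x$. Taking difference quotients in (4.1) gives $d\Psi(\xi)=d(\Psi_X\circ f)(\xi)\neq0$. ∎

**Corollary 4.1.** *If a homeomorphism $\phi$ of $\hat R$ satisfies $\Psi\circ\phi=\Psi+t$ with $t\in\mathbb J$, then $\phi$ is the identity.*

*Proof.* It acts trivially on first homology, so its Lefschetz number is $2-2g\neq0$. A fixed point gives $t=0$, and $\Psi$ is injective. ∎

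In a local coordinate $z$, write $\omega_c=\langle c,w(z)\rangle\,dz$, where $w$ is holomorphic with values in $H^*\otimes\mathbb C$. By Theorem 1.5, the vectors $w$ and $\bar w$ are linearly independent at every point. Hence
$$V_x=\{c\in H:\omega_c(x)=0\}$$
has codimension two. Its annihilator $V_x^\perp$ is the tangent plane of $\Psi(R)$ at $\Psi(x)$. Also, $P=[w]$ is a holomorphic mapping of $R$ into $\mathbb P(H^*\otimes\mathbb C)$ that takes no real value.

Let $\bar R$ be the conjugate surface. We equip it with the holomorphic differentials $-\overline{\omega_c}$, which have the same imaginary parts $\eta_c$. The corresponding projective mapping is $\bar P$.

**Lemma 4.2.** *The vectors $w,\bar w,w',\overline{w'}$ are linearly independent on a dense open subset of $R$.*

*Proof.* Suppose that they are dependent on a coordinate disk centered at $0$, and put $w^\dagger(\zeta)=\overline{w(\bar\zeta)}$. Then $w(z)\wedge w'(z)\wedge w^\dagger(\zeta)\wedge w^{\dagger\prime}(\zeta)$ vanishes for $\zeta=\bar z$, and therefore for all $z$ and $\zeta$.

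Let $L$ be the span of the values of $w$. Since $\eta_c\neq0$ for $c\neq0$, the space $L+\bar L$ is all of $H^*\otimes\mathbb C$ and has dimension at least four. For generic $\zeta$, the vectors $w^\dagger(\zeta)$ and $w^{\dagger\prime}(\zeta)$ span a plane $\Pi_\zeta\subset\bar L$. Modulo this plane $w$ has constant direction, so $\dim(L+\Pi_\zeta)\leqq3$.

If $\dim L=2$, then $\Pi_\zeta=\bar L$. If $\dim L=3$, then all these planes lie in $L$, and so does $\bar L$. In both cases $\dim(L+\bar L)\leqq3$, a contradiction. ∎

When two surfaces $R_0,R_1$ occur, we distinguish the objects attached to them by superscripts. The next proposition says that an arbitrarily small piece of $\Psi(\hat R)$ determines $R$.

**Proposition 4.3.** *Let $\epsilon=\pm1$ and $t\in\mathbb J$. Suppose that $\Psi^0$ maps a nonempty open subset of $R_0$ into $A=\epsilon\Psi^1(\hat R_1)+t$. Then there is a homeomorphism $\phi:\hat R_0\to\hat R_1$ with*
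$$\Psi^0=\epsilon\,\Psi^1\circ\phi+t .$$
*It acts on first homology as $\epsilon$. It is conformal on $\Omega=R_0\cap\phi^{-1}(R_1)$, and the sets $R_0\setminus\Omega$ and $R_1\setminus\phi(\Omega)$ are negligible.*

*Proof.* Remove from $\hat R_0$ its ends and the points mapped by $\Psi^0$ into $\epsilon\Psi^1(E(R_1))+t$. By Theorem 1.5 we have removed two compact totally disconnected sets. The remaining open set $\Omega$ is therefore connected and dense.

Consider the points of $\Omega$ that have a neighborhood mapped into $A$. They form a nonempty open set. If $x\in\Omega$ is a limit of such points, then $\Psi^0(x)\in A$, and $A$ is a real-analytic submanifold near $\Psi^0(x)$. By the identity theorem, a neighborhood of $x$ is mapped into $A$. Hence $\Psi^0(\hat R_0)\subset A$.

The displayed equation now defines a continuous injection $\phi$ between closed surfaces, and such a mapping is a homeomorphism. It is a real-analytic diffeomorphism on $\Omega$. It acts on first homology as $\epsilon$, so it preserves the intersection form and the orientation.

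Let $x\in\Omega$ be a point at which Lemma 4.2 applies. The Hessians at $x$ of the functions $v_c^0$, $c\in V_x$, fill the space of trace-free forms. These functions are also harmonic for the conformal structure pulled back from $R_1$. The two structures thus have the same trace-free forms at $x$, and so they agree there. By density, $\phi$ is conformal on $\Omega$.

The lifts of $v^1_{c,n}\circ\phi$ are locally constant near the points over $R_0\setminus\Omega$. They converge locally uniformly to $\epsilon v_c^0$ plus a constant, and their differentials form a Cauchy sequence in $L^2$. Since $\Psi^0$ is an immersion, Lemma 2.2 shows that $R_0\setminus\Omega$ is negligible. The same argument applies to $\phi^{-1}$. ∎

## 5. Common extremal continuations

In this section and in §7 we assume that
$$\mathfrak M_{K_0}(R_0)=\mathfrak M_{K_1}(R_1).\tag{5.1}$$
For each $c\neq0$, choose a point $X_c$ of this set at which the Hodge norm of $c$ is largest. Choose $K_j$-continuations $(X_c,f_{j,c})$ of $R_j$, and put $\kappa_{j,c}=\kappa_{f_{j,c}}$. No continuity in $c$ is required of these choices. By Proposition 3.3,
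$$\theta(c)=v_c^0\circ\kappa_{0,c}-v_c^1\circ\kappa_{1,c}$$
is a constant function on $\tilde X_c$.

**Proposition 5.1.** *The function $\theta$ is of class $C^1$ on $H\setminus\{0\}$. If $z\in\tilde X_c$ lies over any zero of $\omega_c^{X_c}$, then*
$$d\theta_c(b)=v_b^0(\kappa_{0,c}(z))-v_b^1(\kappa_{1,c}(z)),\qquad b\in H .$$

*Proof.* We express the critical value at $z$ in a topological form that is common to all the surfaces involved.

Write $v=v_c^{X_c}$. At least two ascending and two descending vertical trajectories leave $z$, and the two kinds alternate. Choose two of each kind, in alternating order. Prolong them indefinitely, keeping $v$ monotone when they meet other zeros. This gives proper paths $\alpha,\beta:\mathbb R\to\tilde X_c$ through $z$ with
$$v(\alpha(s))=v(z)+|s|,\qquad v(\beta(s))=v(z)-|s| .$$
The two halves of $\beta$ do not meet again, since they would otherwise enclose points where $v>v(z)$, contrary to the maximum principle. Hence $\beta$ separates the two halves of $\alpha$. Choose $\gamma_n^\pm\in\pi$ so that the points $(\gamma_n^\pm)^{-1}\alpha(\pm n)$, $n\in\mathbb N$, stay in a compact set.

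Let $a\in H$ satisfy $a(\gamma_n^\pm)\to+\infty$. Let $F$ be a continuous $a$-equivariant function on one of the universal coverings under consideration, and let $x$ be a point of that covering. Define
$$m(F)=\sup\{t:\ \gamma_n^+x\text{ and }\gamma_n^-x\text{ lie in one component of }\{F>t\}\text{ for all large }n\}.$$
This does not depend on $x$, because for each $t$ the translates by $\gamma_n^\pm$ of any compact set eventually lie in $\{F>t\}$. Adding a constant to $F$ adds the same constant to $m(F)$. Moreover,
$$m(F\circ\kappa_f)=m(F),\tag{5.2}$$
since a proper surjection with connected fibers induces a bijection between the components of the superlevel sets.

Let $c$ range over a compact set $B\subset H\setminus\{0\}$. Let $\rho(\delta)$ be the supremum of the oscillation of $v_b^j\circ\kappa_{j,c}$ along vertical segments of flat length at most $\delta$, taken over $c\in B$, $|b|\leqq1$ and $j=0,1$. The pairs $(X_c,\omega_c^{X_c})$ stay in a compact family of nonzero differentials. The hyperbolic diameters of these segments therefore tend to zero uniformly with $\delta$. By Lemma 3.1, $\rho(\delta)\to0$ as $\delta\to0$.

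Fix $\delta>0$ and let $|b|\rho(\delta)\leqq\delta/2$. Put $F_j=v^j_{c+b}\circ\kappa_{j,c}$, which equals $v+v_b^j\circ\kappa_{j,c}$ up to a constant. Cutting $\alpha$ and $\beta$ into pieces of length at most $\delta$, we obtain
$$F_j(\alpha(s))\geqq F_j(z)+\frac{|s|}2-|b|\rho(\delta),\qquad F_j(\beta(s))\leqq F_j(z)-\frac{|s|}2+|b|\rho(\delta).$$
In particular $(c+b)(\gamma_n^\pm)\to+\infty$. For each $t$ and all large $n$, the point $\gamma_n^\pm x$ is joined to $\alpha(\pm n)$ within $\{F_j>t\}$. Since $\alpha$ joins the two points $\alpha(\pm n)$ and $\beta$ separates them, we have $\inf_\alpha F_j\leqq m(F_j)\leqq\sup_\beta F_j$. Thus
$$|m(F_j)-F_j(z)|\leqq|b|\rho(\delta).$$

Applying (5.2) first on $\tilde X_c$ and then on $\tilde X_{c+b}$ gives
$$m(F_0)-m(F_1)=m(v^0_{c+b})-m(v^1_{c+b})=\theta(c+b).$$
Consequently,
$$\bigl|\theta(c+b)-\theta(c)-v_b^0(\kappa_{0,c}(z))+v_b^1(\kappa_{1,c}(z))\bigr|\leqq2|b|\rho(\delta).$$
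This proves differentiability and the formula. The estimate is uniform on $B$, so the derivative is continuous. ∎

Let $\tau(c)\in\mathbb J$ be the class of $d\theta_c\in H^*$. If $p\in R_0$ is a zero of $\omega_c^0$, we call $q=\kappa_{1,c}(f_{0,c}(p))\in\hat R_1$ its *counterpart*.

**Corollary 5.2.** *The counterpart satisfies $\Psi^0(p)-\Psi^1(q)=\tau(c)$ and depends continuously on $(p,c)$. If it lies in $R_1$, it is a zero of $\omega_c^1$.*

*Proof.* Combine Proposition 5.1 with Corollary 3.4 (i). The continuity follows from that of $\tau$, because $\Psi^1$ is an embedding. ∎

*Remark.* In genus one the canonical differentials have no zeros, and the corollary says nothing. This is where the argument stops in that genus.

## 6. Zeros of canonical differentials

To use Corollary 5.2 we need differentials with several zeros inside the surface.

**Definition 6.1.** A *moving zero* is a real-analytic mapping $p$ from a nonempty connected open set $U\subset H$ into $R$ such that $p(c)$ is a simple zero of $\omega_c$.

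In a local coordinate,
$$dp_c(b)=-\frac{\langle b,w(p)\rangle}{\langle c,w'(p)\rangle}.$$
Hence $p$ is a submersion, and the differential of $\Psi\circ p$ has image $V_p^\perp$.

The set $\{(x,c):c\in V_x\}$ is a manifold, and the critical points of its projection to $H$ are the multiple zeros. By Sard's theorem, almost every $\omega_c$ has only simple zeros. It follows that a continuous family of zeros is a moving zero on a smaller open set. By Hurwitz's theorem, finitely many distinct zeros of one $\omega_c$, $c\neq0$, can be approximated by moving zeros defined on a common open set.

**Lemma 6.2.** *Let $V\subset H$ be a subspace of dimension at least four, and let $F\subset R$ be finite. For some $c\in V\setminus\{0\}$, the differential $\omega_c$ has two distinct zeros outside $F$.*

*Proof.* We may assume that $\dim V=4$. If $\dim(V\cap V_x)\geqq3$ for some $x\notin F$, then $V\cap V_x\cap V_y\neq\{0\}$ for every $y$, and we are done.

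Otherwise we use the description of planes in $\mathbb R^4$ employed by Gluck and Warner [6]. Give $V$ an inner product and an orientation. For $x\notin F$, let $\xi(x)\in\bigwedge^2V^*$ be the restriction of $\operatorname{Re}w\wedge\operatorname{Im}w$ to $V$, normalized to unit length. It is independent of the local coordinate. As it is decomposable, its self-dual and anti-self-dual parts $\xi^\pm(x)$ both have squared length $1/2$.

If the lemma fails, then
$$\xi(x)\wedge\xi(y)=\langle\xi^+(x),\xi^+(y)\rangle-\langle\xi^-(x),\xi^-(y)\rangle$$
is nonzero whenever $x\neq y$. The space of pairs of distinct points is connected, so the sign is constant. If it is negative, then $\xi^+$ is injective; if it is positive, then $\xi^-$ is injective. Either way $R\setminus F$ injects continuously into a $2$-sphere, which is impossible for a surface of positive genus. ∎

**Corollary 6.3.** *Some open subset of $H$ carries two distinct moving zeros. If $g\geqq3$, some open subset carries three distinct moving zeros $p,p',p''$ with $V_p\neq V_{p'}$ and $V_{p''}\neq V_{p'}$.*

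*Proof.* For the first assertion take $V=H$. For the second, fix $x\in R$ and take $V=V_x$ and $F=\{y:V_y=V_x\}$. This set is finite by Corollary 3.4 (i). In both cases, perturb the resulting zeros to moving zeros. ∎

In genus two, a pair of zeros may have $V_p=V_{p'}$ identically. The following proposition shows that this happens only for hyperelliptic surfaces.

**Proposition 6.4.** *Let $g=2$. Suppose that distinct moving zeros $p,p'$ satisfy $V_p=V_{p'}$ throughout an open set. Then there are a homeomorphism $\iota$ of $\hat R$ and $t\in\mathbb J$ with $\Psi\circ\iota=t-\Psi$. For $x$ in a dense open subset of $R$ and $c\in V_x\setminus\{0\}$, the point $\iota(x)$ lies in $R$ and is a second zero of $\omega_c$.*

*Proof.* Composing $p'$ with a local section of $p$ gives a smooth mapping $\chi$ with $\chi(x)\neq x$ and $V_{\chi(x)}=V_x$. Thus $w\circ\chi=\alpha w+\beta\bar w$ for smooth functions $\alpha,\beta$ without common zeros. Differentiating, we find that modulo $w$ and $\bar w$,
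$$(\partial\chi)\,w'\circ\chi\equiv\alpha w',\qquad(\bar\partial\chi)\,w'\circ\chi\equiv\beta\,\overline{w'} .$$
By Lemma 4.2, one of $\alpha,\beta$ vanishes identically on a smaller open set. There $\chi$ is a holomorphic mapping into $R'$, where $R'$ is $R$ or $\bar R$, and it preserves the projective mappings.

Consider the analytic curve of pairs in $R\times R'$ with equal projective images. Let $\Gamma$ be its irreducible component containing the graph of $\chi$. Each $\omega_c$ has at most two zeros, and $\Gamma$ meets the diagonal in a discrete set. Hence both projections of the normalization of $\Gamma$ are generically injective, and so injective. Thus $\Gamma$ is the graph of a conformal embedding $\chi:O\to R'$ of a domain $O\subset R$, and this graph is closed in $R\times R'$. On $O$ we have
$$\chi^*\eta_b=\operatorname{Im}(\Lambda\omega_b),\qquad b\in H,$$
for a holomorphic function $\Lambda\not\equiv0$. Extend $\Lambda$ by zero to $R$.

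The set $\chi^{-1}(S_n)$ is closed in $R$, so $\chi^*\eta_{b,n}$ extends by zero to a closed form on $R$. These forms converge in $L^2$ to $\operatorname{Im}(\Lambda\omega_b)$, which is therefore closed. In a local coordinate this says that
$$\operatorname{Re}\bigl(\langle b,w\rangle\,\partial\Lambda/\partial\bar z\bigr)=0$$
in the sense of distributions, for all $b$. Since $w$ and $\bar w$ are independent, $\partial\Lambda/\partial\bar z=0$. Thus $\Lambda$ is holomorphic on all of $R$.

Away from the zeros of $\Lambda$, the primitives of two suitable forms $\operatorname{Im}(\Lambda\omega_b)$ are local coordinates. They are approximated by the primitives of $\chi^*\eta_{b,n}$. Lemma 2.2 shows that $R\setminus O$ is negligible, and by symmetry so is $R\setminus\chi(O)$.

Consequently $\chi$ extends to a homeomorphism $\iota$ of $\hat R$. It is an involution, again because $\omega_c$ has at most two zeros. The forms $\eta_b$ are natural under conformal and anticonformal homeomorphisms. So Corollary 3.4 (ii) gives $\chi^*\eta_b=\eta_{\iota^*b}$, that is, $\Lambda\omega_b=\omega_{\iota^*b}$. Hence $\Lambda^2=1$, and $\Psi\circ\iota=\pm\Psi+t$. Corollary 4.1 excludes the plus sign. The last assertion holds at every point of $O$ not fixed by $\iota$. ∎

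## 7. Pairs of corresponding zeros

We return to the assumption (5.1). Let $p,p'$ be distinct moving zeros on $R_0$, with counterparts $q,q'$. Corollary 5.2 gives
$$\Psi^0(p)-\Psi^0(p')=\Psi^1(q)-\Psi^1(q').\tag{7.1}$$
A continuous mapping from a connected set into $E(R_1)$ is constant. After shrinking the domain, we may therefore assume that each of $q,q'$ is either a constant end or a moving zero on $R_1$.

To separate the terms of (7.1), we need the converse of Abel's theorem.

**Proposition 7.1** (Griffiths [7]; see also [16, Chapter 4]). *Let $C_1,\dots,C_k$ be germs of smooth holomorphic curves in $\mathbb P^N$, $N\geqq2$, meeting a hyperplane $h_0$ transversally at distinct points. For a hyperplane $h$ near $h_0$, let $x_i(h)$ be its intersection with $C_i$. Suppose that holomorphic $1$-forms $\psi_i\not\equiv0$ on $C_i$ satisfy $\sum_i x_i^*\psi_i=0$. Then the $C_i$ lie on an algebraic curve, and the $\psi_i$ are restrictions of one rational $1$-form $\psi$ on it.*

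**Proposition 7.2.** *If $V_p\neq V_{p'}$, then one of the mappings*
$$\text{(I)}\quad\Psi^0(p)-\Psi^1(q),\qquad\qquad\text{(II)}\quad\Psi^0(p)+\Psi^1(q')$$
*is constant on some nonempty open set.*

*Proof.* Give $p$ and $q'$ the sign $\varepsilon=1$, and $p'$ and $q$ the sign $\varepsilon=-1$. Discard those of $q,q'$ that are ends. Regard each remaining moving zero twice, with the same sign: once on $R_j$ and once on $\bar R_j$. We obtain at most eight moving zeros $x_i$, each extending holomorphically to complex values of $c$.

Fix $b\neq0$, and write $\omega_b$ for the corresponding differential on each of the four surfaces. Since $2i\eta_b=\omega_b-\overline{\omega_b}$, differentiating (7.1) gives
$$\sum_i\varepsilon(x_i)\,x_i^*\omega_b=0.\tag{7.2}$$
This holds for real $c$, and hence for nearby complex $c$.

Because $x_i$ is a simple zero, the projective mapping sends a neighborhood of it onto a smooth germ. This germ meets the hyperplane annihilated by $c$ transversally, at the image of $x_i(c)$. Shrink the domain so that any two of these images agree either everywhere or nowhere. In the first case the two germs coincide, and we add together the forms $\varepsilon(x_i)\omega_b$ on the common germ. The total form on each germ is any one of its summands times a holomorphic function that does not depend on $b$.

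Discard the germs whose total form is zero. By (7.2), Proposition 7.1 applies to the others and provides a rational form $\psi$. If one of the four connected surfaces contributes to a surviving germ, its projective mapping takes the whole surface into the algebraic curve. Then $\psi$ pulls back to a meromorphic form on that surface.

The four germs arising from $p$ and $p'$ are distinct, since $V_p\neq V_{p'}$ and $P$ takes no real value. Call a moving zero $r\in\{q,q'\}$ *parallel* to $p$ if, regarded on $R_1$ or on $\bar R_1$, it has the same projective image as $p$. Then $V_r=V_p$. Define parallelism to $p'$ in the same way.

Suppose that nothing is parallel to $p$ or to $p'$. Then the pull-back of $\psi$ to $R_0$ equals $\omega_b$ near $p$ and $-\omega_b$ near $p'$. This contradicts the identity theorem.

By (7.1), interchanging $(p,q)$ with $(p',q')$ leaves (I) and (II) unchanged. So we may assume that some $r\in\{q,q'\}$ is parallel to $p$. Let $r'$ be the other of $q,q'$, and put
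$$F=\Psi^0(p)+\varepsilon(r)\Psi^1(r)=\Psi^0(p')-\varepsilon(r')\Psi^1(r').$$
This is (I) or (II), so it suffices to show that $F$ is constant. By the first expression, the image of $dF$ at each point is either $\{0\}$ or $V_p^\perp$. There are three cases.

1. *The point $r'$ is an end or is parallel to $p$.* Then the differential of $\Psi^0(p')$ has image in $V_p^\perp$. This is impossible, since its image is $V_{p'}^\perp$.

2. *The point $r'$ is parallel to $p'$.* Then the image of $dF$ is also either $\{0\}$ or $V_{p'}^\perp$. Hence $dF=0$.

3. *The point $r'$ is a moving zero parallel to neither $p$ nor $p'$.* Let $R'\in\{R_1,\bar R_1\}$ be the surface on which $r$ has the same projective image as $p$. Write $\omega_b^0$ and $\omega_b'$ for the differentials on $R_0$ and $R'$.

   The germs of $p'$ and of $r'$ each receive only one contribution. Thus $\psi$ pulls back to $-\omega_b^0$ on all of $R_0$, and to $\varepsilon(r')\omega_b'=-\varepsilon(r)\omega_b'$ on all of $R'$.

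   If $F$ is not constant, the common germ of $p$ and $r$ survives. On it we then have
$$\psi=\omega_b^0+\varepsilon(r)\omega_b'=-\psi-\psi ,$$
so that $\psi=0$ there. This is a contradiction, and $F$ is constant. ∎

## 8. Determination of $R$ by $\mathfrak M(R)$

*Proof of Theorem 1.2.* The "if" part follows from Corollary 3.4 (ii) and the trivial action of the hyperelliptic involution on $\mathfrak T_2$. Assume now (5.1).

We first show that there is a homeomorphism $\phi$ as in Proposition 4.3, with $\epsilon=1$ if $g\geqq3$. Since a moving zero is an open mapping, constancy of (I) or (II) in Proposition 7.2 gives the hypothesis of Proposition 4.3, with $\epsilon=1$ or $\epsilon=-1$ respectively.

Let $g\geqq3$. Take $p,p',p''$ on $R_0$ as in Corollary 6.3. Apply Proposition 7.2 to $(p,p')$ and then, on the resulting open set, to $(p'',p')$. If (I) is constant for either pair, we are done.

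Otherwise both $\Psi^0(p)+\Psi^1(q')$ and $\Psi^0(p'')+\Psi^1(q')$ are constant on an open set, and so is $\Psi^0(p)-\Psi^0(p'')$. Proposition 4.3, applied to two copies of $R_0$, and Corollary 4.1 show that this constant is zero. Then $p=p''$ by Theorem 1.5, a contradiction.

Let $g=2$. If one of the two surfaces has moving zeros with $V_p\neq V_{p'}$, then Proposition 7.2 applies, after interchanging the surfaces if necessary. Otherwise Corollary 6.3 and Proposition 6.4 give involutions $\iota_j$ with $\Psi^j\circ\iota_j=t_j-\Psi^j$ for $j=0,1$. Take moving zeros $p$ and $p'=\iota_0(p)$ on $R_0$. Then (7.1) reads
$$2\Psi^0(p)-t_0=\Psi^1(q)-\Psi^1(q').$$
The left side is not constant, so we may assume that $q$ is a moving zero on $R_1$. After shrinking the domain, $\iota_1(q)$ is a second zero of $\omega_c^1$. The only zeros of $\omega_c^{X_c}$ are $f_{0,c}(p)$ and $f_{0,c}(p')$, so Corollary 3.4 (i) gives $\iota_1(q)=q'$. Hence $2\Psi^0(p)-2\Psi^1(q)$ is constant. Therefore (I) is constant, and Proposition 4.3 again provides $\phi$.

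It remains to compare the markings. If $g=2$ and $\epsilon=-1$, compose the marking of $R_1$ with the hyperelliptic involution. In all cases the mapping class $\sigma$ by which $\phi$ changes the marking now acts trivially on homology. Corollary 3.4 (ii) gives
$$\mathfrak M_K(R_1)=\sigma\,\mathfrak M_K(R_0)\qquad\text{for all }K\geqq1 .$$
Since $\sigma$ preserves Hodge norms, Proposition 3.3 and (5.1) yield $K_0\|\eta_c^0\|^2=K_1\|\eta_c^0\|^2$. Thus $K_0=K_1$.

Consequently $\sigma$ preserves the compact set $\mathfrak M_{K_0}(R_0)$. The mapping class group acts properly discontinuously on $\mathfrak T_g$, so $\sigma$ has finite order. A mapping class of finite order that acts trivially on homology is trivial (see [4] for both facts). Hence $\phi$ respects the markings, and the surfaces are equivalent. ∎

*Proof of Corollary 1.3.* In (i), the exceptional sets given by Proposition 4.3 are finite. They are empty, because a conformal mapping cannot carry a puncture to a border curve.

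For (ii), every automorphism of $R$ gives a mapping class that preserves $\mathfrak M(R)$. This correspondence is injective by Corollary 4.1. It is surjective by Theorem 1.1 and the preceding paragraph.

For (iii), a closed ball centered at $X\in\mathfrak T_g$ is $\mathfrak M_{K'}(X)$ for some $K'\geqq1$, so Theorem 1.2 applies. ∎

*Proof of Theorem 1.4.* By Theorem 1.1, it suffices to show that every open $R$ satisfies
$$\mathfrak M(R)=\{X\in\mathfrak T_g:\operatorname{Ext}_\gamma(X)\leqq\operatorname{Ext}_\gamma(R)\text{ for all }\gamma\}.\tag{8.1}$$
The inclusion from left to right is the monotonicity of extremal length.

For the converse we use [13, Theorem 1.6], which gives two facts about $S_n^\circ$.

- For each measured foliation $\mathcal F\neq0$, the maximum $M_n(\mathcal F)$ of $\operatorname{Ext}_{\mathcal F}$ on $\mathfrak M(S_n^\circ)$ is attained at a continuation $(Y,f)$ of the following kind. The set $Y\setminus f(S_n^\circ)$ consists of finitely many points and horizontal arcs of the holomorphic quadratic differential realizing $\mathcal F$.
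- A point $X$ lies in $\mathfrak M(S_n^\circ)$ if and only if $\operatorname{Ext}_{\mathcal F}(X)\leqq M_n(\mathcal F)$ for all $\mathcal F$.

Take $\mathcal F=\gamma$. The differential on $Y$ then has a single cylinder, and all but finitely many of its closed trajectories lie in $f(S_n^\circ)$. Hence $\operatorname{Ext}_\gamma(R)\leqq\operatorname{Ext}_\gamma(Y)=M_n(\gamma)$.

If $X$ belongs to the right side of (8.1), it follows that $\operatorname{Ext}_\gamma(X)\leqq M_n(\gamma)$ for all $\gamma$. Weighted simple loops are dense among measured foliations, and both sides are continuous and homogeneous of degree two. The inequality therefore holds for all $\mathcal F$. Thus $X\in\bigcap_n\mathfrak M(S_n^\circ)=\mathfrak M(R)$. ∎

*Remark.* The proofs use $\mathfrak M(R)$ as a subset of the Teichmüller space. They do not decide whether its image in the moduli space determines $R$.
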